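# One matching and one bag: a short proof of a (2n−1)-approximation for p-mean welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman, Bhaskar, Krishna and Sundaram proved that the $p$-mean welfare of $n$ subadditive agents can be approximated within $8n$ in polynomial time with value queries, for every $p\le 1$. We give a half-page proof, with the better ratio $2n-1$. The idea is to weight an agent–good pair by the agent's value for *all goods she likes no more than that good*. An optimal matching for these weights bounds the optimum from above, and one pass of bag filling gives every agent a $1/(2n-1)$ fraction of her matched weight.

## 1. Introduction

There are $n$ agents and a set $G$ of $m$ indivisible goods. Agent $i$ has a valuation $v_i:2^G\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is monotone and subadditive, the latter meaning $v_i(S\cup T)\le v_i(S)+v_i(T)$. A *value query* returns $v_i(S)$ for a given $i$ and $S$. We write $v_i(g)$ for $v_i(\{g\})$.

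For $x\in\mathbb R_{\ge 0}^n$, let
$$M_p(x)=\Big(\frac1n\sum_{i=1}^n x_i^p\Big)^{1/p}.$$
As usual, $M_0$ is the geometric mean, $M_{-\infty}$ is the minimum, and $M_p(x)=0$ if $p\le0$ and some $x_i=0$. Each $M_p$ is nondecreasing in every coordinate and satisfies $M_p(cx)=cM_p(x)$ for $c>0$.

An *allocation* is a partition $A=(A_1,\dots,A_n)$ of $G$ into possibly empty bundles. Its *$p$-mean welfare* is $M_p(A)=M_p(v_1(A_1),\dots,v_n(A_n))$, and $\mathrm{OPT}$ is the maximum over all allocations. The cases $p=1,0,-\infty$ are utilitarian, Nash and egalitarian welfare.

### Previous results

The following ratios are known in polynomial time with value queries.

| Authors | Setting | Ratio |
|---|---|---|
| Khot, Ponnuswami [8] | subadditive, $p=-\infty$ | $2n-1$ |
| Garg, Kulkarni, Kulkarni [7] | submodular, $p=0$ | $O(n\log n)$ |
| Barman, Bhaskar, Krishna, Sundaram [1] | subadditive, all $p\le1$ | $8n$ |
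| Chaudhury, Garg, Mehta [3], independently of [1] | subadditive, all $p\le1$ | $4(n+1)/(1-\varepsilon)$ |

Adapting a construction of Dobzinski, Nisan and Schapira [6], the authors of [1] also showed that ratio $n^{1-\varepsilon}$ requires exponentially many value queries. Sublinear ratios have since been obtained for narrower valuation classes, or with the stronger demand oracle [4, 5]; see [4] for a recent account. To my knowledge, [1] and [3] are the only previous proofs of a linear ratio for all $p$ and all subadditive valuations with value queries.

### What is new

**Theorem 1.** *For every $p\in[-\infty,1]$, a deterministic polynomial-time algorithm finds an allocation $B$ with*
$$M_p(B)\ \ge\ \frac{\mathrm{OPT}}{2n-1}.$$
*It solves one assignment problem and makes at most $3n(m+n)$ value queries.*

This contains the main theorem of [1], including its Nash welfare case. For $-\infty<p<1$, it also halves the best ratio I know of. As in [1, 3], the statement treats logarithms and $p$-th powers as exact numbers. Section 3.1 shows that finite precision costs only a factor $1+\varepsilon$, so the ratio $8n$ also follows in the bit model.

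The main contribution is the proof. The earlier proofs run as follows.

- The proof in [1] is built on the quantity $\min_{|S|\le 2n}v_i(G\setminus S)/(2n)$, which is hard even to approximate. The algorithm maintains estimates of it, and repeats a matching step, a singleton step and a moving-knife step until the estimates stop decreasing. Five lemmas precede the final calculation.
- The proof in [3] computes a matching for the weights $n\,v_i(g)+v_i(G\setminus H_i)$, where $H_i$ is the set of agent $i$'s $n$ best goods. It repairs the matching so that nobody prefers an unmatched good, and then calls an algorithm for approximate envy-freeness up to any good (EFX). The analysis tracks singleton bundles and the overlap between $H_i$ and the matched goods. This approach also yields EFX-type fairness, which we do not pursue.

Both proofs split an agent's value into a large-good term and a small-good term, and must reconcile the two. We use a single term, the weight (1) below. Comparing it with the optimum takes one set inclusion. No estimates, outer loop, repair step or fairness theorem are needed. The only outside fact used is that the assignment problem is solvable in polynomial time [9].

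The other ingredients are old. Representing a bundle by its best good and computing a matching is the approach of [2, 7, 12]. Bag filling is the classical moving-knife procedure, also used in [1]. A threshold separating large from small goods, and the constant $2n-1$, already appear in [8] for $p=-\infty$.

## 2. The algorithm and its proof

Add to $G$ a set of $n$ dummy goods that do not affect the value of any bundle; they are discarded at the end. The valuations stay monotone and subadditive, and $\mathrm{OPT}$ is unchanged. Now some optimal allocation has no empty bundle.

For an agent $i$ and a good $g$, define
$$L_i(g)=\{h\in G:\ v_i(h)\le v_i(g)\},\qquad w_i(g)=v_i\big(L_i(g)\big).\tag{1}$$

**Algorithm.**

1. Choose distinct goods $g_1,\dots,g_n$ maximizing $M_p\big(w_1(g_1),\dots,w_n(g_n)\big)$. Give agent $i$ the target $t_i=w_i(g_i)/(2n-1)$.
2. Every agent $i$ with $v_i(g_i)\ge t_i$ takes $\{g_i\}$ and leaves.
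3. Put all goods not yet taken into a bag, one at a time and in any order. After each insertion, if some remaining agent values the bag at least at her target, one such agent takes it and leaves, and a new empty bag is started.

When the goods run out, the leftover bag is added to any agent's bundle.

**Proof of Theorem 1.**

*(a) The matching bounds the optimum.* Let $A$ be an optimal allocation with no empty bundle, and let $a_i$ be a good of $A_i$ with the largest singleton value for $i$. Then $A_i\subseteq L_i(a_i)$, so $v_i(A_i)\le w_i(a_i)$. The goods $a_i$ are distinct, so
$$\mathrm{OPT}\ \le\ M_p\big((w_i(a_i))_i\big)\ \le\ M_p\big((w_i(g_i))_i\big)\ =\ (2n-1)\,M_p(t_1,\dots,t_n).$$

*(b) Every agent reaches her target.* Suppose agent $i$ never leaves, and put $L=L_i(g_i)$. She did not leave in Step 2, so $t_i>0$ and
$$v_i(h)\le v_i(g_i)<t_i\qquad\text{for all }h\in L.$$

Every bundle with which another agent leaves has the form $S\cup\{h\}$ with $v_i(S)<t_i$. Indeed, in Step 2 we take $S=\emptyset$. In Step 3 we let $h$ be the last good inserted, so that $S$ is empty or is a bag that $i$ declined. The part of such a bundle that lies in $L$ is therefore worth at most
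$$v_i(S)+v_i(\{h\}\cap L)<2t_i$$
to agent $i$. The leftover bag is also empty or declined, so it is worth less than $t_i$ to her. These at most $n-1$ bundles and the leftover bag cover $L$. By subadditivity,
$$w_i(g_i)=v_i(L)<2(n-1)\,t_i+t_i=w_i(g_i),$$
a contradiction.

By (b) and (a), the output $B$ satisfies $M_p(B)\ge M_p(t_1,\dots,t_n)\ge \mathrm{OPT}/(2n-1)$.

*(c) Running time.* The singleton values, the weights and Step 3 each take at most $n(m+n)$ queries. Step 1 is an assignment problem:

- For $p>0$, maximize $\sum_i w_i(g_i)^p$.
- For $p=0$, maximize $\sum_i\log w_i(g_i)$.
- For $-\infty<p<0$, minimize $\sum_i w_i(g_i)^p$.
- For $p=-\infty$, maximize $\min_i w_i(g_i)$. This is a bottleneck assignment problem, solved by trying each weight as a threshold.

For $p\le0$, first delete the pairs of weight zero. If no matching then covers all agents, every choice in Step 1 has value zero, and any choice will do. ∎

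## 3. Complements

The proof of Theorem 1 is complete. This section treats finite precision, two extensions, and tightness.

### 3.1 Finite precision

Suppose that $p$ and the oracle's answers are rationals written in binary, and let $0<\varepsilon\le1$. Part (b) holds for any distinct goods $g_1,\dots,g_n$. Hence an $\alpha$-approximate solution of Step 1 gives ratio $\alpha(2n-1)$. We obtain $\alpha=2^{\varepsilon}\le1+\varepsilon$ as follows, handling zero weights as in (c).

- If $p<-n/\varepsilon$, use the bottleneck assignment. This suffices because $\min_i x_i\le M_p(x)\le n^{1/|p|}\min_i x_i$ and $n^{1/|p|}\le 2^\varepsilon$.
- If $p=0$, compute each $\log_2 w_i(g)$ to additive error $\varepsilon/2$. The average logarithm of the resulting matching is within $\varepsilon$ of optimal.
- Otherwise $0<|p|\le n/\varepsilon$. Replace each positive $w_i(g)^p$ by a rational within a factor $2^{\varepsilon|p|/2}$ of it. Polynomially many bits suffice, since $|p\log w_i(g)|$ and $\log(1/(\varepsilon|p|))$ are polynomially bounded. The sum for the resulting matching is within a factor $2^{\varepsilon|p|}$ of optimal, so its $p$-mean is within a factor $2^\varepsilon$.

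The running time is polynomial in $n$, $m$, $1/\varepsilon$ and the bit lengths of $p$ and the oracle's answers. Even $\varepsilon=1$ gives ratio $4n-2<8n$.

### 3.2 Unequal entitlements

Parts (a) and (b) use only that $M_p$ is monotone and homogeneous. So Theorem 1 also holds for the weighted means $(\sum_i\eta_ix_i^p)^{1/p}$ and $\prod_i x_i^{\eta_i}$, where $\eta_i>0$ and $\sum_i\eta_i=1$. In (c), multiply the $i$-th summand by $\eta_i$. This covers the asymmetric welfare guarantees noted in [1, 3].

### 3.3 Envy-freeness up to one good

A complete or partial allocation $B$ is *EF1* if, for all $i,j$ with $B_j\neq\emptyset$, some $h\in B_j$ satisfies $v_i(B_j\setminus\{h\})\le v_i(B_i)$. For monotone valuations, the envy-cycle procedure of Lipton, Markakis, Mossel and Saberi [10] turns any partial EF1 allocation into a complete one without lowering any agent's value. It runs in polynomial time with value queries.

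**Corollary 2.** *The ratio $2n-1$ can be achieved in polynomial time by an EF1 allocation.*

*Proof.* After Step 1, apply this procedure to $(\{g_1\},\dots,\{g_n\})$, obtaining $B$. Fix $i$ and put $L=L_i(g_i)$. Every good of $L$ is worth at most $v_i(g_i)\le v_i(B_i)$ to $i$. With EF1, this gives $v_i(B_j\cap L)\le2v_i(B_i)$ for each $j\ne i$. Hence $w_i(g_i)\le(2n-1)\,v_i(B_i)$, and (a) applies. Discarding the dummy goods preserves EF1. ∎

### 3.4 The ratio is within a factor of two of optimal

For completeness, we also prove that a linear ratio is necessary. The argument is the known hidden-partition construction of [6, 11], used in [1], with the parameters tuned. A valuation is *XOS* if it is a maximum of nonnegative additive functions. Such valuations are monotone and subadditive.

**Proposition 3.** *Let $p\in[-\infty,1]$ and $0<\varepsilon<1/3$. Consider a possibly randomized algorithm for $n$ agents and $m$ goods that makes at most $Q$ value queries. On some XOS instance, it achieves a ratio better than $(1-3\varepsilon)n$ with probability at most $(Q+2n)\delta$, where $\delta=\exp(-\varepsilon^3m/(6n^2))$.*

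*Proof.* Put $k=\varepsilon m/n^2$. Place each good independently and uniformly in one of the sets $T_1,\dots,T_n$, and define
$$f(S)=\max\Big\{\min(|S|,k),\ (1+\varepsilon)\frac{|S|}{n}\Big\},\qquad v_i(S)=\max\{f(S),\,|S\cap T_i|\}.$$
These functions are XOS, because $\min(|S|,k)=\max_{R\ne\emptyset}\min(1,k/|R|)\,|S\cap R|$.

Fix $i$ and $S$. If $|S|\le k$, then $v_i(S)=f(S)$. Otherwise $\mu=f(S)/(1+\varepsilon)$ is at least $k/2$ and at least $\mathbb E|S\cap T_i|=|S|/n$. The Chernoff bound gives
$$\Pr[v_i(S)\ne f(S)]=\Pr\big[|S\cap T_i|>(1+\varepsilon)\mu\big]\le e^{-\varepsilon^2\mu/3}\le\delta.$$
Similarly, $\Pr[|T_i|<(1-\varepsilon)m/n]\le e^{-\varepsilon^2m/(2n)}\le\delta$.

Fix the algorithm's coins and answer every query according to $f$. This determines at most $Q$ queries and an output $B$, all independent of the sets $T_i$. With probability at least $1-(Q+2n)\delta$, the following all hold:

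- every answer is also correct for the valuations $v_i$;
- $v_i(B_i)=f(B_i)$ for all $i$;
- $|T_i|\ge(1-\varepsilon)m/n$ for all $i$.

In that case the algorithm outputs $B$ on the instance $(v_i)_i$, and
$$M_p(B)\le\frac1n\sum_i f(B_i)\le k+(1+\varepsilon)\frac m{n^2}=(1+2\varepsilon)\frac m{n^2}.$$
The allocation $(T_1,\dots,T_n)$ shows that $\mathrm{OPT}\ge(1-\varepsilon)m/n$. The ratio is therefore at least $n(1-\varepsilon)/(1+2\varepsilon)\ge(1-3\varepsilon)n$. Averaging over the coins and the partition yields one fixed instance with the stated bound. ∎

Taking $m=n^3$ and $\varepsilon=1/6$, beating the ratio $n/2$ with constant probability requires $e^{\Omega(n)}$ queries. In particular, so does any sublinear ratio.
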